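\documentclass[12pt]{article}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\newcommand{\proof}{\noindent{\bf Proof. }}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Z}{\mathbb Z}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\OO}{\mathcal O}
\def\Re{{\rm Re\,}}
\def\bar{\overline}
\def\const{{\rm const}}
\def\supp{{\rm supp\,}}
\def\<{\langle}
\def\>{\rangle}

\begin{document}

\title{Pseudoholomorphic lines and Aubry--Mather \\ theory on almost complex tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Abstract. We construct an Aubry--Mather theory for entire $J$-holomorphic curves in a torus of real dimension $2n$, where $J$ is tamed by a constant symplectic form. Every direction lies in the rotation plane of an invariant measure on the space of entire curves, and typical curves are asymptotic to planes. For $n=2$ the rotation planes form a Lipschitz sphere in the Grassmannian, and curves with the same rotation plane do not cross. This is a global counterpart of Moser's KAM theorem, free of smallness and arithmetic conditions.
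\bigskip

\tableofcontents

\section{Introduction}

Most applications of Gromov's theory \cite{Gr} rest on closed pseudoholomorphic curves which survive all tame deformations of the almost complex structure $J$. On a torus $M=\C^n/\Gamma$, $n\ge2$, such curves are lacking. There are no $J$-holomorphic spheres, and Kuksin \cite{Ku} showed that $J$-holomorphic tori of a given homotopy type can be absent for an open set of structures. On the other hand, a complex torus is foliated by parallel complex lines in every direction. The natural objects on $M$ are therefore the entire curves $\C\to M$, which we call lines.

Moser \cite{Mo2} proved a KAM theorem for lines: if $J$ is close enough to a constant structure, then foliations with Diophantine slopes persist. In the classical settings, KAM theory has a global companion which needs neither smallness nor arithmetic conditions. For Lagrangian systems it provides an invariant measure with every rotation vector \cite{Ma}. For variational problems of codimension one it provides pairwise non-crossing solutions with every slope \cite{Mo1,Ba1}. The problem of finding such a theory for pseudoholomorphic lines originates in Moser's paper. The order and the maximum principle used in codimension one are not available here, nor is the minimization along a flow used by Mather.

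The first global result is due to Bangert \cite{Ba2}, who proved that there is at least one nonconstant line whenever $J$ is tamed by a constant symplectic form. Li and Wu \cite{LW} extended his method, and Cattalani \cite{Ca} found another approach through Ahlfors currents. Recently lines have been found in certain surface bundles \cite{Ng} and in nilmanifolds \cite{Br}. These results concern the existence of a line or of an Ahlfors current. To our knowledge, they give no control of its direction. It was not known whether a tame torus always contains a line asymptotic to a plane.

We solve the problem for all structures tamed by a constant symplectic form. In Section 4 we prove that every vector of $\R^{2n}$ lies in the rotation plane of a translation invariant measure on the space of lines. The homology class of this measure is the bivector of that plane. In Section 5 we show that almost every nonconstant line of such a measure is asymptotic to a plane and has quadratic area growth. The planes obtained in this way span $\R^{2n}$. In these two sections $J$ need only be continuous. In Section 6 we take $n=2$ and $J$ smooth. We prove that the rotation planes form the graph of a $1$-Lipschitz map $S^2\to S^2$, and that the lines which belong to one rotation plane never cross. An example shows that for an open set of directions the measure may fail to be ergodic. So the formulation in terms of measures cannot be avoided, just as in Mather's theory.

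The existence proof uses an idea of Sukhov and Tumanov \cite{SuTu1,SuTu2}. They regard the Cauchy--Riemann equations as a vector Beltrami equation and choose a Beurling operator adapted to the boundary conditions, with norm one in $L^2$. This gives an $L^p$ estimate for some $p>2$ which does not involve the dimension or the derivatives of $J$. Schauder's theorem then produces a disc. We apply this scheme on a large square, with periodic conditions on the gradient. The coefficient of the equation jumps across the sides of the square, and it oscillates more and more when the square is rescaled to unit size. The method is indifferent to both. The gain $p>2$ is what keeps the area from escaping when we pass to the limit.

We do not claim that the lines stay at a bounded distance from planes. For $n=2$ we obtain laminations in the weak sense of families of non-crossing curves. We do not prove a local product structure, and we do not exclude cusps.

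\section{Almost complex structures on tori}

In this section we fix the notation and introduce the measures which we study.

\subsection{Cauchy--Riemann equations}

Let $\Gamma$ be a lattice in $\C^n=\R^{2n}$, $n\ge2$, and let $\pi:\C^n\to M=\C^n/\Gamma$ be the projection. After a linear change of coordinates, every constant symplectic form becomes $\omega=\frac i2\sum dz_j\wedge d\bar z_j$. Let $J$ be a continuous almost complex structure on $M$ {\it tamed} by $\omega$, that is, $\omega(\xi,J\xi)>0$ for $\xi\ne0$. We lift $J$ to $\C^n$. Its complex matrix $A$ is defined by $A\bar\xi=(J_{st}+J)^{-1}(J_{st}-J)\xi$. It is continuous and $\Gamma$-periodic. By \cite[Section 2.2]{SuTu2} and the compactness of $M$, its operator norm satisfies
$$
\|A\|\le a
$$
for some constant $0<a<1$.

Let $\zeta=x+iy$ be the coordinate in $\C$, and let $\D$ be the unit disc. A continuous map $Z$ of class $W^{1,2}_{loc}$ from a plane domain to $\C^n$ is {\it $J$-holomorphic} if
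\begin{equation}\label{CR}
Z_{\bar\zeta}=A(Z)\,\bar{Z_\zeta}
\end{equation}
almost everywhere. If $J$ is smooth, then so is $Z$. We put $|dZ|^2=|Z_\zeta|^2+|Z_{\bar\zeta}|^2$ and recall that
\begin{equation}\label{area}
\omega(Z_x,Z_y)=|Z_\zeta|^2-|Z_{\bar\zeta}|^2 .
\end{equation}

\begin{lemma}\label{LemComp}
Let $J$-holomorphic maps $Z^k$ converge locally uniformly to $Z$. Then $Z$ is $J$-holomorphic and $dZ^k\to dZ$ in $L^2_{loc}$.
\end{lemma}
\proof If $W\in W^{1,2}$ has compact support, then $\|W_\zeta\|_2=\|W_{\bar\zeta}\|_2$. Let $\chi$ be a cut-off function. Taking $W=\chi Z^k$ and using (\ref{CR}), we see that $(1-a)\|\chi Z^k_\zeta\|_2$ is bounded. Taking $W=\chi(Z^k-Z^l)$, we get
$$
(1-a)\|\chi(Z^k-Z^l)_\zeta\|_2\le\const\,\sup|Z^k-Z^l|+\sup\|A(Z^k)-A(Z^l)\|\,\|\chi Z^l_\zeta\|_2 ,
$$
where the suprema are over $\supp\chi$. Hence $Z^k_\zeta$ converges in $L^2_{loc}$, and we can pass to the limit in (\ref{CR}). $\blacksquare$

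\subsection{Invariant measures}

Let $\mathcal C$ be the space of continuous maps $u:\C\to M$ with the topology of locally uniform convergence. It is a Polish space, and $\C$ acts on it by $\tau_cu=u(\cdot+c)$. We always write $Z$ for a lift of $u$ to $\C^n$. The differential $dZ$ does not depend on the lift. By Lemma \ref{LemComp}, the set $\LL\subset\mathcal C$ of $J$-holomorphic maps is closed. We call its elements {\it lines}, and we allow constant lines.

Put $Q=[0,1)^2$. For a measure $\mu$ on $\LL$ and a function $F=F(u(\zeta),dZ(\zeta))$ we write
$$
\<F\>=\int_\LL\int_QF\,dx\,dy\,d\mu(u).
$$
By an {\it invariant measure} we mean a Borel probability measure on $\LL$ which is invariant under all $\tau_c$ and satisfies $\<|dZ|^p\><\infty$ for some $p>2$. For such a measure
\begin{equation}\label{stat}
\int_\LL\int_\C\varphi F\,dx\,dy\,d\mu=\<F\>\int_\C\varphi\,dx\,dy
\end{equation}
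for every bounded measurable function $\varphi$ with compact support in $\C$. Let $\beta$ be a smooth $1$-form on $M$. We take a smooth $\varphi$ with integral one, integrate by parts, and apply (\ref{stat}) to $\varphi_x$ and $\varphi_y$. This gives
\begin{equation}\label{closed}
\<d\beta(Z_x,Z_y)\>=0 .
\end{equation}
Thus $\mu$ defines a closed current on $M$. The {\it rotation operator} and the {\it homology class} of $\mu$ are
$$
L_\mu=\<dZ\>:\C\to\R^{2n},\qquad [\mu]=\<Z_x\wedge Z_y\>\in\Lambda^2\R^{2n}=H_2(M,\R).
$$
We write $L_\mu(\zeta)=v\zeta+w\bar\zeta$, where $v=\<Z_\zeta\>$ and $w=\<Z_{\bar\zeta}\>$. We call $\mu$ a {\it Mather measure} if
$$
[\mu]=L_\mu(1)\wedge L_\mu(i)\ne0 .
$$
The oriented plane $L_\mu(\C)$ is then called the {\it rotation plane} of $\mu$. The model case is the Haar measure on the lines of a linear foliation.

\begin{lemma}\label{LemMean}
Let $\mu$ be an invariant measure with $[\mu]=L_\mu(1)\wedge L_\mu(i)$. Then $|w|\le a|v|$ and $\<|Z_\zeta|^2\>\le|v|^2/(1-a^2)$. In particular, either $\mu$ is a Mather measure whose rotation plane is $\omega$-positive, or almost all lines are constant.
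\end{lemma}
\proof Write $\<|Z_\zeta|^2\>=|v|^2+s$, where $s\ge0$. By (\ref{area}) and the hypothesis, $\<|Z_{\bar\zeta}|^2\>=|w|^2+s$. Hence (\ref{CR}) gives $|w|^2+s\le a^2(|v|^2+s)$. $\blacksquare$

\section{The Cauchy and Beurling operators on a torus}

For an integer $N\ge1$ put $Q_N=[0,N)^2$ and $\T_N=\C/N(\Z+i\Z)$. We give $\T_N$ the Lebesgue measure of total mass one. Its characters are $e_\kappa(\zeta)=\exp(i\Re\bar\kappa\zeta)$, where $\kappa\in2\pi N^{-1}(\Z+i\Z)$. Define the operators $T$ and $S$ by
$$
Te_\kappa=\frac2{i\kappa}\,e_\kappa,\qquad Se_\kappa=\frac{\bar\kappa}{\kappa}\,e_\kappa\qquad(\kappa\ne0),\qquad T1=S1=0 .
$$
They act on $\C^n$-valued functions componentwise. If $h_0$ denotes the mean value of $h$, then
\begin{equation}\label{TS}
(Th)_{\bar\zeta}=h-h_0,\qquad(Th)_\zeta=Sh,\qquad\|Sh\|_2^2=\|h\|_2^2-|h_0|^2 .
\end{equation}
The next statement is the periodic version of \cite[Propositions 3.3 and 3.4]{SuTu2}.

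\begin{prop}\label{PropS}
There exist $p>2$ and $q<1$, depending only on $a$, such that $a\|S\|\le q$ on $L^p(\T_N,\C^n)$ for all $N$ and $n$. The operator $T:L^p(\T_N,\C^n)\to C(\T_N,\C^n)$ is compact.
\end{prop}
\proof Let first $n=1$. Since $S=4\partial_\zeta^2\Delta^{-1}$ on functions with mean zero, it is bounded on $L^4$ by the Calder\'on--Zygmund inequality. By scaling, its norm does not depend on $N$. Its norm on $L^2$ is one. By the Riesz--Thorin theorem, $a\|S\|_p<1$ for $p>2$ close to $2$.

For $\xi\in\C^n$, the mean of $|\sum\xi_j\bar e_j|^p$ over the unit vectors $e\in\C^n$ is a fixed multiple of $|\xi|^p$. Applying the scalar estimate to $\sum h_j\bar e_j$ and averaging over $e$, we get the same bound for every $n$. This is the argument of Marcinkiewicz and Zygmund. Finally, $T$ is bounded from $L^p$ to $W^{1,p}$ by (\ref{TS}), and $W^{1,p}(\T_N)$ is compactly embedded in $C(\T_N)$. $\blacksquare$

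\section{Existence of Mather measures}

From now on $p$ and $q$ are as in Proposition \ref{PropS}. The following theorem is the first of our main results.

\begin{thm}\label{ThMain}
Let $J$ be a continuous almost complex structure on $M$ tamed by $\omega$. For every $\xi\in\R^{2n}\setminus\{0\}$ there is a Mather measure with $\<Z_x\>=\xi$, and there is one with $\<Z_\zeta\>=\xi$. In particular, the rotation planes cover $\R^{2n}$.

More generally, let $g:\C^n\to\C^n$ be continuous, with $g(0)\ne0$ and $|g(w)|\le b+|w|$ for some $b>0$. Then there is a Mather measure with rotation operator $v\zeta+w\bar\zeta$ such that $v=g(w)$ and
$$
\<|dZ|^p\>^{1/p}\le C|v|.
$$
Here $C$ depends only on $a$.
\end{thm}

The first two assertions correspond to $g(w)=\xi-w$ and $g(w)=\xi$. We deduce the theorem from a statement about $J$-holomorphic squares.

\begin{prop}\label{PropSq}
Let $g$ be as in Theorem \ref{ThMain}. For every $N$ there exist $w\in\C^n$ and $Y\in W^{1,p}(\T_N,\C^n)$ such that, with $v=g(w)$, the map
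\begin{equation}\label{ansatz}
Z(\zeta)=v\zeta+w\bar\zeta+Y(\zeta)
\end{equation}
is $J$-holomorphic in the interior of $Q_N$. Moreover, $|w|\le a|v|$ and $\|dZ\|_{L^p(\T_N)}\le C|v|$, where $C$ depends only on $a$.
\end{prop}

The map (\ref{ansatz}) is defined on all of $\C$ and has a periodic differential. In general it is not $J$-holomorphic outside $Q_N$, because its periods need not belong to $\Gamma$.
\medskip

\noindent{\bf Proof of Theorem \ref{ThMain}.}
Let $Z^N=L_N+Y^N$, $L_N(\zeta)=v_N\zeta+w_N\bar\zeta$, be given by Proposition \ref{PropSq}. Since $|v_N|\le b+a|v_N|$, we can assume that $v_N\to v$ and $w_N\to w$. Then $v=g(w)$ and $|w|\le a|v|$. Since $g(0)\ne0$, we have $v\ne0$. Hence $L=\lim L_N$ is injective. Let $\mu_N$ be the image of the normalized Lebesgue measure on $Q_N$ under the map $c\mapsto\tau_c(\pi\circ Z^N)\in\mathcal C$.

{\it Step 1.} We construct $\mu$. By the periodicity of $dZ^N$, for every bounded measurable set $E\subset\C$,
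\begin{equation}\label{moment}
\int_{\mathcal C}\int_E|dZ|^p\,dx\,dy\,d\mu_N\le|E|\,C^p|v_N|^p .
\end{equation}
For any constants $K_r$, the set of $u$ such that $\|dZ\|_{L^p(r\D)}\le K_r$ for $r=1,2,\ldots$ is relatively compact in $\mathcal C$. This follows from the Morrey and Arzel\`a--Ascoli theorems. By (\ref{moment}) and Chebyshev's inequality, the sequence $\mu_N$ is tight. We can therefore assume that it converges weakly to a probability measure $\mu$. For fixed $c$, the symmetric difference of $Q_N$ and $Q_N+c$ has area $O(N)$. Hence $\mu$ is invariant under $\tau_c$.

Let $\LL_r$ be the set of $u\in\mathcal C$ which are $J$-holomorphic on $r\D$. It is closed by Lemma \ref{LemComp}, and $\mu_N(\LL_r)\ge(1-2r/N)^2$ for $N>2r$. Hence $\mu(\LL_r)=1$ for all $r$, that is, $\mu(\LL)=1$. The functional $u\mapsto\int_Q|dZ|^p$ is lower semicontinuous on $\mathcal C$. So (\ref{moment}) gives $\<|dZ|^p\>\le C^p|v|^p$.

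{\it Step 2.} We compute $L_\mu$ and $[\mu]$. Consider the functionals
$$
F_1(u)=\int_QdZ\,dx\,dy,\qquad F_2(u)=\int_QZ_x\wedge Z_y\,dx\,dy .
$$
Their integrals against $\mu_N$ are the mean values of $dZ^N$ and $Z^N_x\wedge Z^N_y$ over $\T_N$. For every map $Y$ of class $W^{1,2}_{loc}$ we have, in the sense of distributions,
\begin{equation}\label{null}
2\,Y_x\wedge Y_y=(Y\wedge Y_y)_x-(Y\wedge Y_x)_y .
\end{equation}
Hence these mean values are $L_N$ and $L_N(1)\wedge L_N(i)$.

By (\ref{moment}), $F_1$ and $F_2$ are bounded in $L^{p/2}(\mu_N)$. Since $p>2$, they are uniformly integrable. By Lemma \ref{LemComp}, they are continuous on the closed set $\LL_2$, and $\mu_N(\LL_2)\to1$. Therefore $\int F_j\,d\mu_N\to\int F_j\,d\mu$. We conclude that $L_\mu=L$ and $[\mu]=L(1)\wedge L(i)\ne0$. $\blacksquare$
\medskip

\noindent{\bf Proof of Proposition \ref{PropSq}.}
Consider the closed convex set
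$$
K=\{w\in\C^n:|w|\le ab/(1-a)\}\times C(\T_N,\C^n).
$$
Given $(w,Y)\in K$, put $v=g(w)$ and
$$
B(\zeta)=A\bigl(v\zeta+w\bar\zeta+Y(\zeta)\bigr),\qquad\zeta\in Q_N .
$$
We regard $B$ as a measurable matrix function on $\T_N$ with $\|B\|\le a$. By Proposition \ref{PropS}, the right-hand side of the equation
\begin{equation}\label{inteq}
h=B\,\bar{(v+Sh)}
\end{equation}
is a contraction of $L^p(\T_N,\C^n)$ with constant $q$. So there is a unique solution $h$, and
\begin{equation}\label{hbound}
\|h\|_p\le\frac{a|v|}{1-q},\qquad\|v+Sh\|_p\le\frac{|v|}{1-q}.
\end{equation}
Define $\Phi(w,Y)=(h_0,Th)$.

Since $Sh$ has mean zero, (\ref{TS}) and (\ref{inteq}) give
$$
|h_0|^2+\|Sh\|_2^2=\|h\|_2^2\le a^2\bigl(|v|^2+\|Sh\|_2^2\bigr).
$$
Hence $|h_0|\le a|v|\le a(b+|w|)\le ab/(1-a)$, and $\Phi(K)\subset K$. By (\ref{hbound}) and the compactness of $T$, the set $\Phi(K)$ is relatively compact. Let $(w^k,Y^k)\to(w,Y)$. Then $v^k\to v$, and $B^k\to B$ uniformly on $Q_N$. Since
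$$
(1-q)\|h^k-h\|_p\le a|v^k-v|+\sup\|B^k-B\|\,\|v+Sh\|_p ,
$$
the map $\Phi$ is continuous.

By Schauder's theorem, $\Phi$ has a fixed point $(w,Y)=(h_0,Th)$. For the corresponding map (\ref{ansatz}) we have $Z_{\bar\zeta}=h$, $Z_\zeta=v+Sh$, and $B=A(Z)$ on $Q_N$. Thus (\ref{inteq}) turns into (\ref{CR}) on $Q_N$. The required estimates were obtained above. $\blacksquare$

\section{Asymptotic planes of pseudoholomorphic lines}

We say that a line has the {\it asymptotic plane} $L(\C)$ if $L:\C\to\R^{2n}$ is an injective real linear map and
\begin{equation}\label{asymp}
Z(\zeta)=L(\zeta)+o(|\zeta|),\qquad\zeta\to\infty .
\end{equation}
In this case $Z$ is proper.

Every invariant measure $\mu$ is an integral of ergodic measures $\nu$, almost all of which have finite $\<|dZ|^p\>$ for the same exponent as $\mu$. The operator $L_\mu$ and the class $[\mu]$ are the integrals of $L_\nu$ and $[\nu]$. We use the pointwise ergodic theorem for actions of $\R^2$, see \cite[Chapter 6]{Kr}. It says that if $\nu$ is ergodic and $\<|F|\><\infty$, then for almost every line the mean value of $F$ over $R\,\Pi$ tends to $\<F\>$ as $R\to\infty$. Here $\Pi$ is the unit disc or a rectangle with a vertex at the origin and sides parallel to the axes. By additivity, the same holds simultaneously for all such rectangles with rational vertices, whether or not one of them is the origin.

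\begin{thm}\label{ThAsymp}
Let $\nu$ be an ergodic invariant measure which is not carried by constant lines. Then $\nu$ is a Mather measure. Almost every line satisfies (\ref{asymp}) with $L=L_\nu$, and
$$
\int_{R\D}Z^*\omega=\pi\bigl(|v|^2-|w|^2\bigr)R^2+o(R^2).
$$
\end{thm}
\proof Let $p>2$ here denote an exponent for which $\<|dZ|^p\><\infty$. Take a line for which the ergodic theorem holds for $dZ$, $Z_x\wedge Z_y$ and $|dZ|^p$. Put $Z^R(\zeta)=(Z(R\zeta)-Z(0))/R$, so that $dZ^R(\zeta)=dZ(R\zeta)$. As $R\to\infty$, the differentials $dZ^R$ are bounded in $L^p_{loc}$ and converge weakly to $L_\nu$. By Morrey's embedding, $Z^R\to L_\nu$ locally uniformly. This is (\ref{asymp}).

By (\ref{null}), it follows that $Z^R_x\wedge Z^R_y\to L_\nu(1)\wedge L_\nu(i)$ in the sense of distributions. By the ergodic theorem, the same limit equals $[\nu]$. Lemma \ref{LemMean} now shows that $\nu$ is a Mather measure. The area formula is the ergodic theorem for discs. $\blacksquare$

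\begin{cor}\label{CorLines}
Let $J$ be continuous and tamed by $\omega$. Then $M$ contains lines which have asymptotic planes and quadratic area growth. These planes span $\R^{2n}$, and there are at least $n+1$ of them. The bivector of every rotation plane is a finite positive combination of their bivectors.
\end{cor}
\proof Let $\mathcal P$ be the set of rotation planes of ergodic Mather measures. By Theorem \ref{ThAsymp}, each of them is the asymptotic plane of a line with quadratic area growth. We decompose a Mather measure into ergodic components. In finite dimensions, the barycenter of a probability measure lies in the convex hull of any set of full measure. This gives the last assertion. In the same way, every vector $\xi=\<Z_x\>$ from Theorem \ref{ThMain} lies in the span of $\mathcal P$.

Thus $\mathcal P$ has at least $n$ elements. Suppose that it has exactly $n$. Then $\R^{2n}$ is their direct sum. A positive combination of two or more of their bivectors has nonzero square, so it is not the bivector of a plane. Hence all rotation planes belong to $\mathcal P$. They do not cover $\R^{2n}$, contrary to Theorem \ref{ThMain}. $\blacksquare$

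\section{The four-dimensional torus}

In this section $n=2$ and $J$ is of class $C^\infty$.

\subsection{The sphere of rotation planes}

For $\alpha,\beta\in\Lambda^2\R^4$ let $\alpha\cdot\beta$ be the ratio of $\alpha\wedge\beta$ to the positive unit $4$-vector. In terms of the self-dual and anti-self-dual parts,
$$
\alpha\cdot\beta=(\alpha^+,\beta^+)-(\alpha^-,\beta^-),
$$
where the brackets denote the Euclidean inner product. Let $P^\pm$ be the two parts of the bivector of an oriented plane $P$, normalized to unit length. The map $P\mapsto(P^+,P^-)$ identifies the Grassmannian of oriented planes with a product of spheres $S^2_+\times S^2_-$. The $J_{st}$-complex lines form one of the spheres $P^+=\const$. Two planes are transverse if and only if the product of their bivectors is nonzero.

We need the following local facts, see \cite{MW} and \cite[Chapter 2 and Appendix E]{MS}. A nonconstant $J$-holomorphic germ is the composition of a holomorphic germ with an injective $J$-holomorphic germ. If two nonconstant germs pass through the same point, then either they have the same image, or the intersection is isolated and has positive index.

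We say that lines $u$ and $u'$ {\it cross} if the equation $u(\zeta)=u'(\zeta')$ has an isolated solution in $\C^2$. The case $u=u'$ is allowed. If two nonconstant lines do not cross, then wherever they meet in $M$ their germs have the same image.

\begin{thm}\label{ThFour}
Let $J$ be a smooth almost complex structure on $M=\C^2/\Gamma$ tamed by $\omega$.
\begin{itemize}
\item[(i)] There is a $1$-Lipschitz map $H:S^2_-\to S^2_+$ such that $P$ is the rotation plane of a Mather measure if and only if $P^+=H(P^-)$.
\item[(ii)] Let $\mu$ and $\mu'$ be Mather measures whose rotation planes coincide or, more generally, are not transverse. Then no line of $\supp\mu$ crosses a line of $\supp\mu'$.
\item[(iii)] Let $\mu$ be a Mather measure whose rotation plane $P$ is transverse to all other rotation planes. Then almost every nonconstant line of $\mu$ has the asymptotic plane $P$.
\end{itemize}
\end{thm}

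Graphs of strict contractions $S^2_-\to S^2_+$ are Gromov's elliptic structures \cite{Gr}. So part (i) says that at a large scale $J$ turns into a constant, possibly degenerate, elliptic structure. Suppose that the lines of some Mather measure foliate $M$, as in the setting of Moser's theorem. Then by (ii) every other Mather measure with the same rotation plane has all its lines in the leaves of this foliation.

The theorem rests on the following proposition.

\begin{prop}\label{PropInt}
Let $\mu$ and $\mu'$ be invariant measures. Then $[\mu]\cdot[\mu']\ge0$. If $[\mu]\cdot[\mu']=0$, then no line of $\supp\mu$ crosses a line of $\supp\mu'$.
\end{prop}

\noindent{\bf Proof of Theorem \ref{ThFour}.}
For two rotation planes $P$ and $P_1$, Proposition \ref{PropInt} gives $(P^+,P_1^+)\ge(P^-,P_1^-)$, that is, $|P^+-P_1^+|\le|P^--P_1^-|$. To prove (i), it remains to show that $P^-$ takes every value in $S^2_-$. After a unitary change of coordinates, we can assume that the required value is that of the complex line $\C\times\{0\}$.

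The anti-self-dual forms are $\frac i2\sum c_{jk}dz_j\wedge d\bar z_k$, where $(c_{jk})$ is Hermitian and traceless. For $L(\zeta)=v\zeta+w\bar\zeta$, such a form takes the value $\sum c_{jk}(v_j\bar v_k-w_j\bar w_k)$ on $L(1)\wedge L(i)$. Hence it suffices to find a Mather measure with
\begin{equation}\label{diag}
v_2\bar v_1=w_2\bar w_1,\qquad|v_1|^2-|w_1|^2>|v_2|^2-|w_2|^2 .
\end{equation}
We apply Theorem \ref{ThMain} to
$$
g(w)=\bigl(1,\;w_2\bar w_1/\max(1,|w_1|)\bigr).
$$
By Lemma \ref{LemMean}, $|w_1|^2+|w_2|^2\le a^2(1+|w_2|^2)$, so $|w_1|<1$. Thus $v=(1,w_2\bar w_1)$, and (\ref{diag}) holds.

Part (ii) is a special case of Proposition \ref{PropInt}. For (iii), note that $0=[\mu]\cdot[\mu]$ is the integral of the nonnegative numbers $[\mu]\cdot[\nu]$ over the ergodic components $\nu$ of $\mu$. Hence almost every component which is not carried by constants has a rotation plane not transverse to $P$. This plane must be $P$, and we apply Theorem \ref{ThAsymp}. $\blacksquare$

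\subsection{Intersection of invariant measures}

The {\it area measure} of an invariant measure $\mu$ is the finite measure on $M$ given by
$$
m(E)=\<1_E(u)\,|Z_x\wedge Z_y|\>.
$$
We call $\mu$ {\it diffuse} if $m(E)=0$ for every Borel set $E$ of finite Hausdorff measure $\HH^2(E)$. The next two lemmas are proved in Appendices I and II.

\begin{lemma}\label{LemMass}
We have $m(B(z,\delta))\le\const\,\delta^2$ for all balls $B(z,\delta)\subset M$.
\end{lemma}

\begin{lemma}\label{LemTorus}
Let $\mu$ be an ergodic Mather measure which is not diffuse. Then almost all its lines lie in one embedded $J$-holomorphic torus, whose homology class is a positive multiple of $[\mu]$.
\end{lemma}

We compute $[\mu]\cdot[\mu']$ by smoothing the intersection. Smoothing destroys positivity, but only to second order. For related estimates on positive currents in almost complex $4$-manifolds, compare Taubes \cite{Ta}.
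\medskip

\noindent{\bf Proof of Proposition \ref{PropInt}.}
Let $\OO\subset\LL\times\LL$ be the set of pairs $(u,u')$ with the following property. For some lifts $Z,Z'$ and some bidisc $W\subset\C^2$, the map
$$
G(\zeta,\zeta')=Z(\zeta)-Z'(\zeta')
$$
has no zeros on the boundary of $W$, and $\deg(G,W,0)>0$. The set $\OO$ is open. It contains all crossing pairs, by the positivity of the intersection index. So it suffices to prove that $[\mu]\cdot[\mu']\ge0$, and that equality implies $(\mu\times\mu')(\OO)=0$.

By the ergodic decomposition, we can assume that $\mu$ and $\mu'$ are ergodic. A pair which contains a constant line is not in $\OO$, because the Jacobian of $G$ then vanishes. So we can also assume that both are Mather measures.

{\it Step 1.} Suppose that neither measure is diffuse. Let $\Sigma$ and $\Sigma'$ be the tori from Lemma \ref{LemTorus}. If $\Sigma\ne\Sigma'$, then their intersection number is nonnegative, and it vanishes only if they are disjoint. If $\Sigma=\Sigma'$, then $[\mu]\cdot[\mu']=0$. In this case the zero set of $G$ is given locally by one holomorphic equation in $(\zeta,\zeta')$. Such a set has no nonempty compact components, so $(u,u')\notin\OO$. In both cases we are done. From now on we assume, by symmetry, that $\mu$ is diffuse.

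{\it Step 2.} For small $\delta$, let $\rho_\delta$ be a smooth function on $M$ supported in $B(0,\delta)$, with integral one and $0\le\rho_\delta\le\const\,\delta^{-4}$. The Jacobian of $G$ is $D=(Z_x\wedge Z_y)\cdot(Z'_x\wedge Z'_y)$. We claim that
\begin{equation}\label{smooth}
\frac{[\mu]\cdot[\mu']}{{\rm Vol}(M)}=\iint_{\LL\times\LL}\int_{Q\times Q}\rho_\delta\bigl(u(\zeta)-u'(\zeta')\bigr)\,D\;d\mu\,d\mu' ,
\end{equation}
where the inner integral is with respect to the Lebesgue measure.

Let $\chi=e^{i\ell}$ be a nontrivial character of $M$, where $\ell$ is a real linear form. Put $\alpha=\<\chi(u)Z_x\wedge Z_y\>$ for $\mu$, and $\alpha'=\<\bar\chi(u')Z'_x\wedge Z'_y\>$ for $\mu'$. We apply (\ref{closed}) to the forms $\chi\eta$ and $\bar\chi\eta$, where $\eta$ is a constant $1$-form. It shows that the contractions of $\alpha$ and $\alpha'$ with $\ell$ vanish. Thus both belong to $\Lambda^2(\ker\ell)\otimes\C$. Since $\dim\ker\ell=3$, we get $\alpha\wedge\alpha'=0$. Hence only the constant term of the Fourier series of $\rho_\delta$ contributes to the right-hand side of (\ref{smooth}). This proves the claim.

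We write the right-hand side of (\ref{smooth}) as $I^+_\delta-I^-_\delta$, where $I_\delta^\pm$ come from the positive and negative parts of $D$.

{\it Step 3.} We show that $I^-_\delta\to0$ as $\delta\to0$. Let $P$ be a $J(z)$-complex line and $P_1$ a $J(z')$-complex line in $\R^4$. Choose linear coordinates in which $J(z)=J_{st}$. They preserve the orientation and can be taken from a fixed compact set. In these coordinates $|P^+-P_1^+|\le\const\,|z-z'|$, so
$$
(P^+,P_1^+)-(P^-,P_1^-)\ge(P^+,P_1^+)-1\ge-\const\,|z-z'|^2 .
$$
Hence $D\ge-\const\,\delta^2\,|Z_x\wedge Z_y|\,|Z'_x\wedge Z'_y|$ wherever $\rho_\delta(u-u')\ne0$. If $m$ and $m'$ are the area measures, we obtain
$$
I^-_\delta\le\const\int_M\delta^{-2}\,m'(B(z,\delta))\,dm(z).
$$
The integrand is bounded by Lemma \ref{LemMass}. The set where it does not tend to zero is the set where $m'$ has positive upper $2$-density. This set has $\sigma$-finite measure $\HH^2$ by \cite[Theorem 6.9]{Mat}. It is $m$-null, because $\mu$ is diffuse. So $I^-_\delta\to0$ by dominated convergence. In particular, $[\mu]\cdot[\mu']\ge0$.

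{\it Step 4.} Suppose that $(\mu\times\mu')(\OO)>0$. Choose a pair in $\OO\cap\supp(\mu\times\mu')$ and a bidisc $W$ for it. This pair has a neighborhood $V$, of positive measure, in which $\deg(G,W,z)\ge1$ for suitable lifts and all $|z|<\delta_0$. Let $\delta<\delta_0$. By the integral formula for the degree,
$$
\int_W\rho_\delta(u-u')\max(D,0)\ge1
$$
for all pairs in $V$. We integrate over all pairs and use (\ref{stat}) in each variable. This gives $|W|\,I^+_\delta\ge(\mu\times\mu')(V)$. Letting $\delta\to0$, we conclude that $[\mu]\cdot[\mu']>0$. $\blacksquare$
\medskip

The following example shows that Mather measures cannot always be chosen ergodic, even for $J$ arbitrarily close to $J_{st}$. It also shows that the Lipschitz constant in Theorem \ref{ThFour} is sharp.
\smallskip

{\bf Example.} Let $\Gamma=(\Z+i\Z)^2$, $0<\varepsilon<1$, $s=\Re z_2$, and
$$
A=\left(\begin{array}{cc}0&0\\ \varepsilon e^{2\pi is}&0\end{array}\right).
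$$
The equations (\ref{CR}) take the form
$$
(z_1)_{\bar\zeta}=0,\qquad(z_2)_{\bar\zeta}=\varepsilon e^{2\pi is}\,\bar{(z_1)_\zeta}.
$$
For $\beta\in\C$ put $L_\beta(\zeta)=(\zeta,\beta\bar\zeta-\bar\beta\zeta)$ and $P_\beta=L_\beta(\C)$. If $\beta=\varepsilon e^{2\pi is_0}$, then the $3$-torus $\{s=s_0\}$ is foliated by lines parallel to $P_\beta$. Its Haar measure gives a Mather measure with rotation operator $L_\beta$. The second component of $L_\beta$ is purely imaginary, so $L_\beta(1)\wedge L_\beta(i)$ is an affine function of $\beta$. Taking convex combinations, we see that $P_\beta$ is a rotation plane for all $|\beta|\le\varepsilon$. No two of these planes are transverse, since they lie in the hyperplane $s=0$. Hence $H$ is an isometry on an open subset of $S^2_-$.

Suppose that $P_\beta$ is the rotation plane of an ergodic measure. By Theorem \ref{ThAsymp}, on almost every line $z_1$ is entire and of linear growth, with the same slope. After a linear change of $\zeta$ we have $z_1=\zeta+\const$. Then the rotation operator is $L_\beta$, we have $s=o(|\zeta|)$, and
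$$
\Delta s={\rm div}\,f(s),\qquad f(s)=2\varepsilon(\cos2\pi s,\sin2\pi s).
$$
Let $\chi$ be a cut-off function which equals one on $R\D$ and vanishes outside $2R\D$, with $|\nabla\chi|\le2/R$. We multiply the equation by $\chi^2s$ and integrate by parts. Since $f$ has a bounded primitive, we get
$$
\int\chi^2|\nabla s|^2\le\const\int\bigl(s^2|\nabla\chi|^2+(1+|s|)|\nabla\chi|\bigr)=o(R^2).
$$
By the ergodic theorem, $\<|\nabla s|^2\>=0$. So $s$ is constant on almost every line, and $|\beta|=|(z_2)_{\bar\zeta}|=\varepsilon$. Thus none of the rotation planes $P_\beta$ with $|\beta|<\varepsilon$ carries an ergodic measure. $\blacksquare$

\section{Appendix I: Proof of Lemma \ref{LemMass}}

This is the usual monotonicity argument. Fix a point of $M$ and choose linear coordinates $z$ centered there, with $J(0)=J_{st}$. They can be taken from a compact set, so the constants below are uniform. Let $\omega_0=d\lambda_0$ be the standard form in these coordinates, where $|\lambda_0|=|z|/2$. There are $r_0>0$ and $c>0$ such that $\omega_0(\tau)\ge(1+c|z|)^{-1}$ for the unit bivector $\tau$ of every $J(z)$-complex line with $|z|<r_0$. Put
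$$
\sigma(r)=\<1_{\{|z|<r\}}(u)\,\omega_0(Z_x,Z_y)\>.
$$
This function is nondecreasing and is comparable to $m(\{|z|<r\})$.

Let $\chi(r)$ be smooth and nonincreasing, constant near $0$, and zero near $r_0$. We apply (\ref{closed}) to $\beta=\chi(|z|)\lambda_0$ and obtain
$$
\int|\chi'(r)|\,\sigma(r)\,dr=\int\chi\,d\sigma\le\int|\chi'(r)|\,\frac r2(1+cr)\,d\sigma(r).
$$
Hence $2\sigma\,dr\le r(1+cr)\,d\sigma$ as measures on $(0,r_0)$. It follows that $\sigma(r)(1+cr)^2/r^2$ is nondecreasing. Since $m$ is finite, the lemma follows. $\blacksquare$

\section{Appendix II: Proof of Lemma \ref{LemTorus}}

We use a consequence of the local facts stated in Section 6.1.
\begin{itemize}
\item[$(*)$] If the images of two proper $J$-holomorphic maps $\C\to\R^4$ have uncountably many common points, then the images coincide.
\end{itemize}
Indeed, consider the set of points at which the germ of the first map has the same image as some germ of the second. It is nonempty and open, and it is closed by properness.

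Put $L=L_\mu$ and $P=L(\C)$. We proceed in three steps.

{\it Step 1.} We show that almost all lines have the same image. Let $\HH^2(E)<\infty$ and $m(E)>0$. Put $f(z)=\mu\{u:z\in u(\bar Q)\}$. By the area formula, $\int_Ef\,d\HH^2>0$. Hence
$$
\iint\HH^2\bigl(E\cap u(\bar Q)\cap u'(\bar Q)\bigr)\,d\mu(u)\,d\mu(u')=\int_Ef^2\,d\HH^2>0 .
$$
So there is a line $u_0$ satisfying (\ref{asymp}) such that $\HH^2(u(\C)\cap u_0(\C))>0$ for a set of lines $u$ of positive measure. This set is invariant, so it has full measure. Let $Z_0$ be a lift of $u_0$, and put $X=Z_0(\C)$. By Theorem \ref{ThAsymp} and $(*)$, almost every line has a lift with image $X$.

{\it Step 2.} We show that $\Gamma_0=\{k\in\Gamma:X+k=X\}$ is a lattice in $P$. By (\ref{asymp}),
\begin{equation}\label{dist}
{\rm dist}(z,P)=o(|z|),\qquad z\in X,\ z\to\infty .
\end{equation}
Hence $\Gamma_0\subset P$. Put $K=Z_0(\bar\D)$. The image of almost every line contains $\pi(K)$. So $\HH^2(u(Q)\cap\pi(K))>0$ for a set of lines of positive measure. By the ergodic theorem, for almost every $u$ the set
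$$
\Omega=\{c\in\C:\HH^2(u(c+Q)\cap\pi(K))>0\}
$$
has positive density in $\C$. Fix such a line $u$, with a lift $Z$ which satisfies (\ref{asymp}) and has image $X$.

For $c\in\Omega$ there is $k\in\Gamma$ such that $Z(c+Q)\cap(K+k)$ is uncountable. By $(*)$, $k\in\Gamma_0$. Thus the distance from $L(c)$ to the real span of $\Gamma_0$ is $o(|c|)$ for $c\in\Omega$. If this span were smaller than $P$, then $\Omega$ would have density zero. So $\Gamma_0$ spans $P$.

{\it Step 3.} Translating a point of $X$ by $\Gamma_0$, we can make its projection to $P$ bounded. By (\ref{dist}), the point itself is then bounded. Hence $X/\Gamma_0$ is a compact subset of $\R^4/\Gamma_0$. Locally it is a finite union of $J$-holomorphic germs. Its normalization is a closed Riemann surface $\Sigma$, which is connected because it is the image of $\C$.

By $(*)$, the translates $X+k$, $k\in\Gamma\setminus\Gamma_0$, meet $X$ in a countable set. So the natural $J$-holomorphic map $j:\Sigma\to M$ is injective outside a countable set. It factors through $\R^4/\Gamma_0$, so its homology class $\alpha$ is a multiple of the bivector of $P$. The multiple is positive, since $\omega$ is positive on both. In particular, $\alpha\cdot\alpha=0$.

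The structures with complex matrices $tA$, $0\le t\le1$, join $J$ to $J_{st}$. Hence $c_1(M,J)=0$. Let $\gamma$ be the genus of $\Sigma$. The adjunction formula \cite[Appendix E]{MS} gives
$$
2\gamma-2+2\delta(j)=\alpha\cdot\alpha-c_1(\alpha)=0 ,
$$
where $\delta(j)\ge0$ vanishes only if $j$ is an embedding. Since $\pi_2(M)=0$ and $\alpha\ne0$, we have $\gamma\ge1$. Thus $\gamma=1$ and $j$ is an embedding. Its image is $\pi(X)$. $\blacksquare$

\begin{thebibliography}{99}

\bibitem{Ba1} V. Bangert, On minimal laminations of the torus, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 6 (1989), 95--138.

\bibitem{Ba2} V. Bangert, Existence of a complex line in tame almost complex tori, Duke Math. J. 94 (1998), 29--40.

\bibitem{Br} Brody hyperbolicity and genus-zero isoperimetric inequalities, preprint, arXiv:2612.15120.

\bibitem{Ca} S. Cattalani, Ahlfors currents and symplectic non-hyperbolicity, arXiv:2504.10790.

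\bibitem{Gr} M. Gromov, Pseudo holomorphic curves in symplectic manifolds, Invent. Math. 82 (1985), 307--347.

\bibitem{Kr} U. Krengel, Ergodic theorems, de Gruyter, 1985.

\bibitem{Ku} S. Kuksin, Pseudoholomorphic 2-tori in $\T^4$, Differential Geom. Appl. 6 (1996), 107--119.

\bibitem{LW} T.-J. Li and W. Wu, Note on a theorem of Bangert, arXiv:1509.08128.

\bibitem{Ma} J. Mather, Action minimizing invariant measures for positive definite Lagrangian systems, Math. Z. 207 (1991), 169--207.

\bibitem{Mat} P. Mattila, Geometry of sets and measures in Euclidean spaces, Cambridge Univ. Press, 1995.

\bibitem{MS} D. McDuff and D. Salamon, $J$-holomorphic curves and symplectic topology, 2nd ed., Amer. Math. Soc., 2012.

\bibitem{MW} M. Micallef and B. White, The structure of branch points in minimal surfaces and in pseudoholomorphic curves, Ann. of Math. 141 (1995), 35--85.

\bibitem{Mo1} J. Moser, Minimal solutions of variational problems on a torus, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 3 (1986), 229--272.

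\bibitem{Mo2} J. Moser, On the persistence of pseudo-holomorphic curves on an almost complex torus (with an appendix by J. P\"oschel), Invent. Math. 119 (1995), 401--442.

\bibitem{Ng} A. Nguyen, Entire curves in surface bundles over tori, arXiv:2611.17783.

\bibitem{SuTu1} A. Sukhov and A. Tumanov, Gromov's non-squeezing and Beltrami type equation, Comm. Partial Differential Equations 39 (2014), 1898--1905.

\bibitem{SuTu2} A. Sukhov and A. Tumanov, Pseudoholomorphic discs and symplectic structures in Hilbert space, arXiv preprint, November 2014.

\bibitem{Ta} C. H. Taubes, Tamed to compatible: symplectic forms via moduli space integration, J. Symplectic Geom. 9 (2011), 161--250.

\end{thebibliography}

\end{document}
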